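\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\def\Mm{\mathbb{M}^2(\kappa)}
\def\Rr{\mathbb{R}}
\def\dd{\mathrm{d}}
\def\dv{\operatorname{div}}

\begin{document}

\title{A maximum principle for surfaces with holomorphic\\
Abresch--Rosenberg differential in Riemannian\\ and Lorentzian products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Cavalcante and de Lira on the
Abresch--Rosenberg differential in Riemannian and Lorentzian products
$\Mm\times\Rr$: this differential is holomorphic on CMC surfaces, and on
a compact surface it is holomorphic only if the mean curvature $H$ is
constant. The second assertion is obtained by examining a maximum point
of $|\nabla H|+cH^2$. No classification of non-CMC examples is needed,
and one argument covers both signatures and all values of $\kappa$.
\end{abstract}

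{\small \noindent {\bf Keywords:} constant mean curvature, holomorphic
quadratic differentials, maximum principle

\noindent {\bf MSC 2020:} 53C42, 53A10.}

\section{Introduction}

U. Abresch and H. Rosenberg showed in \cite{AR} that every surface of
constant mean curvature (CMC) in a Riemannian product $\Mm\times\Rr$
carries a holomorphic quadratic differential $Q$. As usual, $\Mm$ is the
complete simply connected surface of curvature $\kappa$. In \cite{CL},
M. P. Cavalcante and J. H. S. de Lira placed the product in a flat space
$\mathbb{E}^4$ and expressed $Q$ through the Hopf differentials
$\Psi^1,\Psi^2$ of two normal directions. This led them to a result for
both metrics $\dd\sigma^2+\varepsilon\,\dd t^2$, $\varepsilon=\pm1$, where
$\dd\sigma^2$ is the metric of $\Mm$. Write $\kappa=\epsilon/r^2$ with
$\epsilon=\operatorname{sgn}\kappa$; for $\kappa=0$ the term with $\Psi^2$
below is omitted.

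\vspace{0.3cm}
\noindent{\bf Theorem.} (Theorem 7 in \cite{CL}; Theorem 1 below)
{\it Let $\Sigma$ be a connected oriented surface immersed in
$\Mm\times\Rr$, space-like if $\varepsilon=-1$, and put
$Q=2H\Psi^1-\varepsilon\frac{\epsilon}{r}\Psi^2$. If $H$ is constant, then
$Q$ is holomorphic. The converse holds when $\Sigma$ is compact without
boundary, when every smooth function on $\Sigma$ has a critical point, and
when every vector field on $\Sigma$ has a zero.}
\vspace{0.3cm}

The first assertion is a computation: $Q$ is holomorphic exactly when
$A\nabla H=0$, where $A$ is the shape operator. The difficulty lies in the
converse, which fails locally, as I. Fern\'andez and P. Mira showed in
\cite{FM}. In the arXiv version of \cite{CL}, the set $\{\nabla H\ne0\}$ is
said to be closed because $\det A$ vanishes on it. This gives $\det A=0$ at
its boundary points, but it does not give $\nabla H\ne0$ there, so a further
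argument is required. The closing remark of \cite{FM} settles the compact
case for the normalized differential $Q/H$, whose holomorphy is a different
condition, and refers to \cite{CL} for $Q$.

The closest earlier results are local classifications for $\varepsilon=1$
and $\kappa\neq0$. H. Ara\'ujo and M. L. Leite \cite{ArL} described the
non-CMC surfaces with holomorphic $Q$. Recently H. Alencar and
H. Rosenberg proved that such a surface has constant angle function, that
$|\nabla H|$ is an explicit function of $H$ and that $\nabla H$ never
vanishes. They obtain the compact case as a corollary (Theorem 1.2 and
Corollary 1.3 in \cite{AlR}).

The point of this note is that the theorem can be proved without finding
these surfaces. We take the divergence of the Codazzi equation and read the
result at a single point, a maximum of $|\nabla H|+cH^2$. For large $c$ this
gives
\[
|\nabla H|\le c\,\Big(\max_\Sigma H^2-H^2\Big),
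\]
and so $H$ cannot leave its extreme value. The device of maximizing such a
function is the classical $P$-function method (see \cite{S}), and the passage
from a gradient bound to constancy is that of L. Modica \cite{M}. The frame
adapted to $\nabla H$ is already used in \cite{CL}, and the first order
equations in this frame are analogous to those of Section 3 in \cite{AlR}.
What we add is Lemma 1 and its application.

Section 2 fixes the notation and reduces the holomorphy of $Q$ to
$A\nabla H=0$. Section 3 contains the maximum principle and the proof of the
theorem.

\section{The differential $Q$ in product spaces}

\subsection{The structure equations}

Let $\Sigma$ be a connected oriented surface, smoothly immersed in
$\Mm\times\Rr$, whose induced metric is Riemannian. Let $n$ be a unit
normal field, so that $\langle n,n\rangle=\varepsilon$. We denote by $D$ the
ambient connection and by $\nabla$ and $K$ the connection and the Gaussian
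curvature of $\Sigma$. We set
\[
A=-Dn,\qquad 2H=\operatorname{tr}A,\qquad \nu=\langle n,\partial_t\rangle,
\]
and regard the height $t$ as a function on $\Sigma$.

The field $\varepsilon\partial_t=\nabla t+\nu n$ is parallel. The tangent and
normal parts of its derivative along a tangent vector $Y$ give
\begin{equation}\label{height}
\nabla_Y\nabla t=\nu AY,\qquad Y(\nu)=-\varepsilon\langle AY,\nabla t\rangle .
\end{equation}
In particular $\Delta t=2H\nu$. The ambient Ricci tensor is
$\kappa\,\dd\sigma^2=\kappa(\langle\cdot,\cdot\rangle-\varepsilon\,\dd t^2)$,
so $\operatorname{Ric}(n,Y)=-\kappa\nu\,Y(t)$. The ambient sectional
curvature of $T\Sigma$ is $\kappa(1-\varepsilon|\nabla t|^2)=\kappa\nu^2$.
Hence the contracted Codazzi equation and the Gauss equation are
\begin{equation}\label{GC}
\dv A=2\nabla H+\kappa\nu\,\nabla t,\qquad K=\varepsilon\det A+\kappa\nu^2 .
\end{equation}
These formulae are standard; see \cite{D} for $\varepsilon=1$.

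\subsection{The Cauchy--Riemann equations for $Q$}

Let $z=u+iv$ be a conformal parameter, with metric $e^{2\omega}|\dd z|^2$. As
in \cite{CL}, the Hopf differential of a symmetric bilinear form $h$ is
$\big(\frac12(h_{uu}-h_{vv})-ih_{uv}\big)\dd z^2$. It vanishes on multiples
of the metric. By definition, $\Psi^1$ is the Hopf differential of
$\langle A\,\cdot,\cdot\rangle$. For $\kappa\ne0$, we view $\Mm$ as the
standard quadric $\langle p,p\rangle=\epsilon r^2$ in $\Rr^3$ or
$\mathbb{L}^3$, and $\Psi^2$ is the Hopf differential of the second
fundamental form of $\Sigma$ in the direction $p/r$. This form is
\[
-\frac1r\langle\dd p,\dd p\rangle
=\frac1r\big(\varepsilon\,\dd t^2-\langle\cdot,\cdot\rangle\big).
\]
Therefore, for every $\kappa$, $Q$ is the Hopf differential of the traceless
symmetric tensor
\[
S=2HA-2H^2I-\kappa\Big(\nabla t\otimes\nabla t-\frac12|\nabla t|^2I\Big),
\]
which for CMC surfaces is the operator studied in \cite{B} and \cite{ET}.
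Since $S$ is traceless, $Q=(S_{uu}-iS_{uv})\,\dd z^2$ and
\[
e^{2\omega}\langle\dv S,\partial_u\rangle=\partial_uS_{uu}+\partial_vS_{uv},
\qquad
e^{2\omega}\langle\dv S,\partial_v\rangle=\partial_uS_{uv}-\partial_vS_{uu}.
\]
So the Cauchy--Riemann equations for $Q$ amount to $\dv S=0$. The tensor in
parentheses in the definition of $S$ has divergence
$\Delta t\,\nabla t=2H\nu\,\nabla t$. Thus (\ref{GC}) gives
\[
\dv S=2A\nabla H+2H\big(\dv A-2\nabla H-\kappa\nu\,\nabla t\big)=2A\nabla H .
\]
We have recovered the following criterion of \cite{CL}.

\vspace{0.3cm}
\noindent{\bf Proposition 1.} {\it The differential $Q$ is holomorphic if and
only if $A\nabla H=0$. In particular, it is holomorphic when $H$ is
constant.}

\section{Surfaces with holomorphic $Q$}

Throughout this section we assume that $A\nabla H=0$. For a constant $c$ we
put
\[
f=2H,\qquad m=|\nabla f|,\qquad P=m+cf^2 .
\]

\subsection{A maximum principle}

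\noindent{\bf Lemma 1.} {\it If $P$ has a local maximum at a point $x$ with
$m(x)>0$, then $P\le|\kappa\nu|\,|\nabla t|$ at $x$.}

\vspace{0.3cm}
\noindent{\it Proof.} Near $x$, complete $e_1=\nabla f/m$ to an orthonormal
frame $e_1,e_2$. Subscripts on functions denote derivatives along this frame,
so $f_1=m$ and $f_2=0$. Define $\alpha$ and $\beta$ by
$\nabla_{e_1}e_1=\alpha e_2$ and $\nabla_{e_2}e_1=\beta e_2$. As for any
orthonormal frame,
\begin{equation}\label{frame}
\dv e_1=\beta,\qquad \dv e_2=-\alpha,\qquad
K=\alpha_2-\beta_1-\alpha^2-\beta^2 .
\end{equation}
The symmetry of the Hessian of $f$ gives $m_2=m\alpha$, so $P_2=m\alpha$ near
$x$. The conditions $P_1=P_2=0$ and $e_2(P_2)\le0$ for a maximum then read
\begin{equation}\label{max}
m_1=-2cfm,\qquad \alpha=0,\qquad \alpha_2\le0\qquad\textrm{at } x.
\end{equation}

Since $Ae_1=0$, we have $fI-A=f\,e_1\otimes e_1$. By (\ref{height}) and
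(\ref{GC}) we also have $\nu_1=0$ and $K=\kappa\nu^2$. The Codazzi equation
$\dv(fI-A)=-\kappa\nu\,\nabla t$ becomes
\begin{equation}\label{codazzi}
(m+f\beta)\,e_1+f\alpha\,e_2=-\kappa\nu\,\nabla t .
\end{equation}
Take the divergence of (\ref{codazzi}) and evaluate it at $x$, where
$\alpha=0$. By (\ref{frame}), the left side gives
\[
m_1+2m\beta+f(\beta_1+\beta^2+\alpha_2)=m_1+2m\beta+2f\alpha_2-fK .
\]
Since $\Delta t=f\nu$, the right side gives $-fK-\kappa\nu_2t_2$. Hence
\begin{equation}\label{div}
m_1+2m\beta+2f\alpha_2=-\kappa\nu_2t_2\qquad\textrm{at } x.
\end{equation}

The right side of (\ref{div}) equals either $0$ or $f\alpha_2$. Indeed,
suppose that $\kappa t_2\ne0$ at $x$. The second component of
(\ref{codazzi}) is $f\alpha=-\kappa\nu t_2$. It shows that $\nu(x)=0$, and its
derivative along $e_2$ then gives $f\alpha_2=-\kappa\nu_2t_2$ at $x$.

Thus $m_1+2m\beta$ equals $-2f\alpha_2$ or $-f\alpha_2$ at $x$. Multiplying by
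$f$ and using (\ref{max}), we find in both cases
\[
0\le f\,(m_1+2m\beta)=2m\,(f\beta-cf^2).
\]
So $cf^2\le f\beta$ at $x$, and the first component of (\ref{codazzi}) yields
\[
P=m+cf^2\le m+f\beta=-\kappa\nu\,t_1\le|\kappa\nu|\,|\nabla t| .
\]
This proves the lemma.

\subsection{Constancy of the mean curvature}

Suppose now that $\Sigma$ is compact without boundary, and let
$M=\max_\Sigma f^2$. If $M=0$, then $H=0$. Otherwise choose $c>0$ so large
that
\[
cM>\max_\Sigma|\kappa\nu|\,|\nabla t| .
\]
Since $\max_\Sigma P\ge cM$, Lemma 1 forces $m=0$ at a maximum point of $P$.
Therefore $P\le cM$ everywhere, that is,
\[
|\nabla f|\le c\,(M-f^2)\qquad\textrm{on }\Sigma .
\]
The function $w=M-f^2\ge0$ thus satisfies $|\nabla w|\le2c\sqrt M\,w$, and it
vanishes at some point. Gronwall's inequality along paths issuing from that
point gives $w\equiv0$. Hence $\nabla f\equiv0$, and $H$ is constant.

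The other two hypotheses in the theorem reduce to this one. Indeed, a
connected surface which is non-compact or has boundary admits a function
without critical points, and the gradient of this function is a vector field
without zeros. This is a classical fact of differential topology (see
\cite{Hi}), whose proof is recalled in Remark 1. Together with
Proposition 1, we have established the following result.

\vspace{0.3cm}
\noindent{\bf Theorem 1.} {\it Let $\kappa\in\Rr$ and $\varepsilon=\pm1$, and
let $\Sigma$ be a connected oriented surface immersed in $\Mm\times\Rr$,
space-like if $\varepsilon=-1$. If $H$ is constant, then $Q$ is holomorphic.
Conversely, if $Q$ is holomorphic, then $H$ is constant under any one of
these hypotheses: $\Sigma$ is compact without boundary; every smooth function
on $\Sigma$ has a critical point; every vector field on $\Sigma$ has a zero.}

\vspace{0.3cm}
\noindent{\it Remark 1.} A function without critical points is obtained by
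pushing those of a Morse function $\phi_0$ to infinity. After attaching an open
collar to the boundary, if there is one, we may assume that $\Sigma$ is
non-compact and without boundary. Exhaust it by compact sets
$C_j\subset\operatorname{int}C_{j+1}$, with $C_0=\emptyset$, such that no
component of $\Sigma\setminus C_j$ is relatively compact. Suppose that the
Morse function $\phi_j$ has no critical point in $C_j$. It has finitely many in
$C_{j+1}$. Each of them can be joined to a point outside $C_{j+1}$ by an arc
avoiding $C_j$ and the other critical points. Sliding them along such arcs,
one at a time, by diffeomorphisms supported near the arcs, we get a Morse
function $\phi_{j+1}$ which agrees with $\phi_j$ on $C_j$ and has no critical
point in $C_{j+1}$. The limit of the $\phi_j$ is the desired function.

\vspace{0.3cm}
\noindent{\it Remark 2.} Some global hypothesis is necessary. Let $\rho$ be the
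distance from a point of $\Mm$, and consider the cone $t=\lambda\rho$,
$0<\lambda<1$, away from its singular points. Its meridians are ambient
geodesics and lines of curvature, and $H$ is a non-constant function of
$\rho$. So $A\nabla H=0$, and $Q$ is holomorphic, for every $\kappa$ and
$\varepsilon$ (compare Example 3.1 in \cite{FM}). Compact pieces of these cones
show that the boundary must be empty in Theorem 1. Our argument does not
classify the non-compact examples; for $\varepsilon=1$ and $\kappa\neq0$ this
is done in \cite{ArL} and \cite{AlR}.

\end{document}
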